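\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Surrogate data of guaranteed size for non--stationary signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surrogate data tests for non--stationary signals have so far been justified by simulations with particular test statistics. We construct surrogates that are provably valid for every statistic under the null hypothesis of a Gaussian ARMA process with slowly varying coefficients. If the coefficients have H\"older exponent $\beta\le1$ and $n$ data points are randomized over a range $D$, the size of the test is correct to within $CD^\beta n^{1/2-\beta}$. The test is consistent, and no surrogate method can improve the order of this error. For $\beta\le 1/2$, surrogates that are valid for every statistic must nearly copy the data, up to signs, when the data is white noise.
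\end{abstract}

\section{Introduction}

When the parameters of a linear process drift, stationary surrogates \cite{theiler} differ from the data for reasons that have nothing to do with nonlinearity \cite{timmer}. Schmitz and Schreiber \cite{ss} proposed to randomize segments separately. They found numerically that a suitable segment length restores the nominal size for two statistics, and noted the lack of a general theory. Later schemes keep the low--frequency phases \cite{nakamura,guarin}, fit a time--varying autoregression \cite{faes}, or work on a decomposition of the signal \cite{keylock,rios}. As far as we know, they too rest on simulations.

Rigorous results exist for neighbouring problems. Fourier surrogates are exact for circularly stationary Gaussian data \cite{chan}. The bootstrap for locally stationary processes is asymptotically valid for certain statistics, such as local spectral means \cite{kreiss}. Approximate co--sufficient sampling is valid for all statistics in parametric models \cite{barber,bhaduri}.

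Here the unknown coefficients are arbitrary H\"older functions of time. We give surrogates that need neither segments nor a fitted model, and bound their size error at finite $n$ for all statistics at once (Theorem~\ref{th:size}). Segment surrogates have no such guarantee, whatever the segment length (Proposition~\ref{pr:seg}). We then prove consistency (Theorem~\ref{th:power}) and a matching lower bound for all surrogate methods (Theorem~\ref{th:lower}).

\section{Surrogate Data}

A test compares the data $x=(x_1,\dots,x_n)$ with $M$ surrogates $x^{(1)},\dots,x^{(M)}$ by means of a statistic $T$, which may be any measurable function chosen in advance. Let $r$ be the rank of $T(x)$ among the $M+1$ values, counted from the largest, with ties broken at random. At nominal size $\alpha\in\{\frac1{M+1},\dots,\frac M{M+1}\}$ the test rejects if $r\le\alpha(M+1)$. The \emph{excess size} of a surrogate method on a class of processes is
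\[
\varepsilon=\sup\big\{P\big(r\le\alpha(M+1)\big)-\alpha\big\},
\]
where the supremum runs over all $T$, all $\alpha$ and all processes in the class.

Put $w_t=\sin(\pi t/n)$ for $0\le t\le n$ and $w_t=0$ otherwise, and define
\begin{equation}
(Ax)_t=w_tx_{t+1}-w_{t-1}x_{t-1},\qquad Q_\theta=e^{\theta A}.
\end{equation}
The matrix $A$ is antisymmetric, so $Q_\theta$ is orthogonal. Since $w_0=w_n=0$, no values outside the record are needed. For an integer $1\le D\le n$, \emph{dispersion surrogates} are made as follows:

\medskip
\begin{tabular}{ll}
1. & draw $\theta_0,\dots,\theta_M$ independently and uniformly from $[0,D]$,\\
2. & propagate the data backwards, $z=Q_{-\theta_0}x$,\\
3. & propagate forwards again, $x^{(i)}=Q_{\theta_i}z$ for $i=1,\dots,M$.
\end{tabular}
\medskip

\noindent The common starting point $z$ is the device of Besag and Clifford \cite{besag}. As $A$ is tridiagonal with $\|A\|\le2$, one surrogate costs $O(nD)$ operations, up to a logarithmic factor for the accuracy.

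If $w$ were constant, $Q_\theta$ would be the all--pass filter $e^{2i\theta w\sin\omega}$. This filter changes the Fourier phases but has group delay at most $2|\theta|$, so it hardly moves power from one part of the record to another. The taper $w_t$ switches it off at the two ends. The next two lemmas make this precise.

We regard $A$ and $Q_\theta$ as acting on sequences indexed by $\Z$, and write $(Sx)_t=x_{t-1}$ for the shift and $\|\cdot\|_F$ for the Frobenius norm. For a bounded sequence $\mu$ and a bounded symmetric operator $\Gamma$ on $\ell^2(\Z)$ let
\[
V(\mu)=\max_{0\le h\le D}\|S^h\mu-\mu\|,\quad
V(\Gamma)=\max_{0\le h\le D}\|S^h\Gamma S^{-h}-\Gamma\|_F,\quad
K(\Gamma)^2=\sum_k k^2\sup_t\Gamma_{t,t+k}^2 .
\]

\begin{lemma}\label{le:comm}
For $|\theta|\le D$,
\[
\|Q_\theta\Gamma Q_\theta^\top-\Gamma\|_F\le4V(\Gamma)+\frac{5K(\Gamma)D}{\sqrt n},\qquad
\|Q_\theta\mu-\mu\|\le4V(\mu)+\frac{3\|\mu\|_\infty D}{\sqrt n}.
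\]
\end{lemma}

\begin{proof}
Let $\bar\Gamma=D^{-1}\sum_{h=0}^{D-1}S^h\Gamma S^{-h}$. Then $\|\Gamma-\bar\Gamma\|_F\le V(\Gamma)$ and, by telescoping,
\[
\|[S^{\pm1},\bar\Gamma]\|_F=\|S\bar\Gamma S^{-1}-\bar\Gamma\|_F\le V(\Gamma)/D .
\]
Let $W={\rm diag}(w_t)$. We have $\sum_t(w_{t+1}-w_t)^2\le\pi^2/(2n)$, and hence $\sum_t(w_{t+k}-w_t)^2\le k^2\pi^2/(2n)$. This gives $\|[W,\bar\Gamma]\|_F\le\pi K(\Gamma)/\sqrt{2n}$. Since $A=WS^{-1}-SW$ and $\|W\|\le1$,
\[
\|[A,\bar\Gamma]\|_F\le 2V(\Gamma)/D+2\pi K(\Gamma)/\sqrt{2n}.
\]
The derivative of $Q_\theta\bar\Gamma Q_\theta^\top$ is $Q_\theta[A,\bar\Gamma]Q_\theta^\top$, so $\|Q_\theta\bar\Gamma Q_\theta^\top-\bar\Gamma\|_F\le D\|[A,\bar\Gamma]\|_F$. Replacing $\bar\Gamma$ by $\Gamma$ adds at most $2V(\Gamma)$.

For the mean, let $\bar\mu=D^{-1}\sum_{h=0}^{D-1}S^h\mu$. From
\[
(A\bar\mu)_t=w_t(\bar\mu_{t+1}-\bar\mu_{t-1})+(w_t-w_{t-1})\bar\mu_{t-1}
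\]
we get $\|A\bar\mu\|\le2V(\mu)/D+\pi\|\mu\|_\infty/\sqrt{2n}$. Finally, $\|Q_\theta\mu-\mu\|\le2V(\mu)+D\|A\bar\mu\|$.
\end{proof}

The coefficients of the constant filter are Bessel functions, $e^{iz\sin\omega}=\sum_kJ_k(z)e^{ik\omega}$. Parseval's identity gives
\begin{equation}\label{eq:bessel}
\sum_kJ_k(z)^2=1,\qquad\sum_kk^2J_k(z)^2=\frac{z^2}2,\qquad\sum_kk^4J_k(z)^2=\frac{3z^4}8+\frac{z^2}2 .
\end{equation}
We also use the bound $\sup_k|J_k(z)|\le|z|^{-1/3}$ \cite{landau}.

\begin{lemma}\label{le:row}
For $|\theta|\le D$, row $t$ of $Q_\theta$ is within $8D^2/n$ in Euclidean norm of $\big(J_{s-t}(2\theta w_t)\big)_{s\in\Z}$.
\end{lemma}

\begin{proof}
Let $B=w_t(S^{-1}-S)$ and let $e_t$ be the $t$th unit vector. The two vectors are $e^{-\theta A}e_t$ and $e^{-\theta B}e_t$. Their difference is
\[
-\int_0^\theta e^{-(\theta-\sigma)A}(A-B)e^{-\sigma B}e_t\,d\sigma .
\]
Now $A-B=(W-w_t)S^{-1}-S(W-w_t)$ and $|w_s-w_t|\le\pi|s-t|/n$. By (\ref{eq:bessel}) the integrand has norm at most $(\pi/n)(1+2\sqrt2|\sigma|)$. The integral is therefore at most $\pi(D+\sqrt2D^2)/n\le8D^2/n$.
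\end{proof}

\section{Slowly Varying ARMA Processes}

Following the rescaled--time description of Dahlhaus \cite{dahlhaus}, the null hypothesis is that
\begin{equation}\label{eq:arma}
x_t=\mu(t/n)+y_t,\qquad y_t=\sum_{j=1}^pa_j(t/n)\,y_{t-j}+\sum_{j=0}^qb_j(t/n)\,\eta_{t-j},
\end{equation}
where the $\eta_t$ are independent standard Gaussian variables. The functions $\mu,a_j,b_j$ are given on $[0,1]$ and continued by constants, and $y$ is the causal solution. For $0<\beta\le1$, the class $\mathcal N_\beta=\mathcal N_\beta(p,q,H)$ is defined by two conditions.
\begin{itemize}
\item Each of the functions $f=\mu,a_j,b_j$ satisfies $|f|\le H$ and $|f(u)-f(u')|\le H|u-u'|^\beta$.
\item The polynomials $1-\sum_ja_j(u)\zeta^j$ and $\sum_jb_j(u)\zeta^j$ have modulus at least $1/H$ for all $u$ and all $|\zeta|\le1$.
\end{itemize}
The modulated AR(2) oscillator of Refs.~\cite{timmer,ss}, with a fixed number of modulation periods in the record, belongs to $\mathcal N_1$ for a suitable $H$. So does an AR(1) process whose coefficient rises linearly from $0.5$ to $0.9$.

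\subsection{Bounding the test size}

\begin{theorem}\label{th:size}
Let $x$ be part of a Gaussian process on $\Z$ with bounded mean $\mu$ and bounded covariance operator $\Gamma\ge\lambda I$, $\lambda>0$. With dispersion surrogates, for every $T$, $M$ and $\alpha$,
\begin{equation}\label{eq:delta}
\big|P\big(r\le\alpha(M+1)\big)-\alpha\big|\le\delta:=
\frac2\lambda\Big(V(\Gamma)+\frac{K(\Gamma)D}{\sqrt n}\Big)+\frac2{\sqrt\lambda}\Big(V(\mu)+\frac{\|\mu\|_\infty D}{\sqrt n}\Big).
\end{equation}
On $\mathcal N_\beta$ the left side is at most $CD^\beta n^{1/2-\beta}$, where $C$ depends only on $p,q,H,\beta$.
\end{theorem}

\begin{proof}
Consider two Gaussian laws whose means differ by $e$ and whose covariances $\Sigma_1,\Sigma_2\ge\lambda I$ differ by $\Delta$. The sum of their two Kullback--Leibler divergences is
\[
\tfrac12\|\Sigma_1^{-1/2}\Delta\Sigma_2^{-1/2}\|_F^2+\tfrac12e^\top(\Sigma_1^{-1}+\Sigma_2^{-1})e
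\le\frac{\|\Delta\|_F^2}{2\lambda^2}+\frac{\|e\|^2}\lambda .
\]
By Pinsker's inequality, their total variation distance is at most $\|\Delta\|_F/(\sqrt8\lambda)+\|e\|/(2\sqrt\lambda)$. Lemma~\ref{le:comm} then shows that, given $\theta_0,\dots,\theta_M$, the law of $z=Q_{-\theta_0}x$ is within $\delta$ of the law of $x$.

The data and the surrogates are $Q_{\theta_0}z,\dots,Q_{\theta_M}z$. Replace $z$ by a vector that has the law of $x$ and is independent of the $\theta_i$. This changes any probability by at most $\delta$. It also makes the $M+1$ series exchangeable, so that $r$ becomes uniform. This proves (\ref{eq:delta}).

For (\ref{eq:arma}), write $\Phi y=\Theta\eta$ with banded lower triangular operators $\Phi,\Theta$. Then $\Gamma=\Phi^{-1}\Theta\Theta^\top\Phi^{-\top}$. We recall the usual stability argument \cite{moulines}. The companion matrices of the admissible AR polynomials form a compact set on which the spectral radius is less than one. Hence some fixed power $N$ of each of them has norm at most $1/4$. Over $N$ time steps the coefficients change by at most $H(N/n)^\beta$. For $n\ge n_0$, every product of $N$ consecutive companion matrices therefore has norm at most $1/2$. Thus the entries of $\Phi^{-1}$ decay exponentially away from the diagonal, uniformly over the class. The same argument applies to $\Theta^{-1}$. It follows that $K(\Gamma)$, $\|\Phi^{-1}\|$ and $\|\Gamma^{-1}\|\le\|\Theta^{-1}\Phi\|^2$ are uniformly bounded.

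Let $\Phi_h=S^h\Phi S^{-h}$ with $h\le D$. The difference $\Phi_h-\Phi$ has $O(n)$ non--zero entries, each at most $H(D/n)^\beta$ in modulus. Its Frobenius norm is thus $O(\sqrt n(D/n)^\beta)$. The same bound holds for $\Theta$, for $\mu$, and for
\[
\Phi_h^{-1}-\Phi^{-1}=\Phi_h^{-1}(\Phi-\Phi_h)\Phi^{-1}.
\]
Shifting the four factors of $\Gamma$ one at a time gives $V(\Gamma)+V(\mu)\le C\sqrt n(D/n)^\beta$. Also $D/\sqrt n\le\sqrt n(D/n)^\beta$. The case $n<n_0$ is covered by enlarging $C$.
\end{proof}

The method does not use $p$, $q$, $H$ or $\beta$. For example, $D=\lceil\log n\rceil$ gives an asymptotically exact test on all classes with $\beta>1/2$.

\subsection{Comparison with segments}

Suppose that the record is cut into segments of length $L$, and that each segment is randomized independently by the iterative algorithm of Ref.~\cite{iaaft}, as in Ref.~\cite{ss}. That algorithm starts from a random shuffle, and its steps commute with cyclic shifts (with any ties broken at random). The law of the surrogate is therefore unchanged if any segments are rotated cyclically. We use only this property.

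\begin{proposition}\label{pr:seg}
Let $x_t=(2+t/n)\eta_t+\eta_{t-1}$, which belongs to $\mathcal N_1(0,1,3)$, and fix $M$. For any segment lengths $L=L_n\ge2$ dividing $n$, there are statistics $T_n$ for which segment surrogates give $P(r=1)\to1$.
\end{proposition}

\begin{proof}
The covariance matrix $\Sigma$ is tridiagonal, with $\Sigma_{tt}=(2+t/n)^2+1$, $\Sigma_{t,t+1}\ge2$ and $\|\Sigma\|\le16$. Fix $N\ge2$. We choose permutation matrices $R_0=I,R_1,\dots,R_{N-1}$, each a product of segment rotations, such that the differences $\Delta_{ij}=R_i\Sigma R_i^\top-R_j\Sigma R_j^\top$ satisfy $\|\Delta_{ij}\|_F\to\infty$ for $i\ne j$.

If $L\ge n^{3/4}$, let $R_j$ rotate the first segment by $j\lfloor L/N\rfloor$ steps. The diagonal alone gives
\[
\|\Delta_{ij}\|_F^2\ge16L\lfloor L/N\rfloor^2/n^2\to\infty .
\]

If $L<n^{3/4}$, divide all segments but the last into $N-1$ groups of nearly equal size. Let $R_j$ rotate each segment of group $j$ by one step. The only non--zero covariance between a segment and its successor is the one across their common boundary. Rotating the segment replaces this entry by zero. The permutation $R_j^{-1}R_i$ rotates at least one whole group, so $\|\Delta_{ij}\|_F^2\ge4\lfloor(n/L-1)/(N-1)\rfloor\to\infty$.

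Under the laws of $R_ix$ and $R_jx$, the quadratic form with matrix $\Delta_{ij}$ has means that differ by $\|\Delta_{ij}\|_F^2$. Its standard deviations are at most $16\sqrt2\|\Delta_{ij}\|_F$. By Chebyshev's inequality there are disjoint sets $B_j$ with $P(R_jx\in B_j)\to1$. Put $B=\bigcap_jR_j^{-1}B_j$. Then $P(x\in B)\to1$, and the $N$ sets $R_jB$ are disjoint. A surrogate falls into each of them with the same probability, so it lies in $B$ with probability at most $1/N$. With $T=1_B$ we get $P(r=1)\ge1-M/N-o(1)$. Now let $N$ grow slowly.
\end{proof}

This does not contradict the simulations of Ref.~\cite{ss}, which concern two particular statistics. It shows that no choice of $L$ is safe for all statistics. For the same process, dispersion surrogates have error $O(D/\sqrt n)$.

\section{Nonlinear Processes}

Correct size is of use only if the surrogates destroy nonlinear structure. We show that they do, using the classical fact that a filter with small, widely spread coefficients has nearly Gaussian output \cite{mallows}.

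Let $X_t(u)=F\big(u;(\eta_{t+k})_{k\in\Z}\big)$, where the $\eta_k$ are now independent with any common law, and $u\mapsto X_0(u)$ is continuous from $[0,1]$ to $L^2$. We call $x$ \emph{locally stationary} if
\[
n^{-1}\sum_{t=1}^n\E\big(x_t-X_t(t/n)\big)^2\to0 .
\]
This includes contracting nonlinear autoregressions with drifting parameters \cite{drw}. No mixing rate and no moments beyond the second are required.

For an embedding dimension $m$, let $\nu_n(x)$ be the empirical distribution of the vectors $(t/n,x_t,\dots,x_{t+m-1})$. Let $\nu$ be the law of $(U,X_0(U),\dots,X_{m-1}(U))$, where $U$ is uniform on $[0,1]$ and independent of the $\eta_k$. Define $\nu^{\rm G}$ by replacing the conditional law given $U=u$ by the Gaussian law with the same mean and covariance. Convergence of measures is weak convergence, measured by the bounded Lipschitz distance.

\begin{theorem}\label{th:power}
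Let $x$ be locally stationary, let $M$ be fixed, and let $D\to\infty$ with $D^2/n\to0$. Then, in probability,
\[
\nu_n(x)\to\nu,\qquad\nu_n(x^{(i)})\to\nu^{\rm G}.
\]
Hence $P(r=1)\to1$ for every statistic $T(\nu_n(\cdot))$ such that $T$ is continuous at $\nu$ and $\nu^{\rm G}$ and $T(\nu)>T(\nu^{\rm G})$.
\end{theorem}

If the process $X(u)$ is non--Gaussian for a set of $u$ of positive measure, then $\nu\ne\nu^{\rm G}$ for some $m$, and such a statistic exists. The correlation sum at a fixed scale has the required continuity if neither limit puts mass on pairs at exactly that distance.

\begin{proof}
\emph{Reduction.} The distance between $\nu_n(x)$ and $\nu_n(x')$ is at most $C\|x-x'\|/\sqrt n$. Since $Q_\theta$ is orthogonal, the same bound holds for their surrogates made with the same $\theta_i$. By uniform continuity, martingale convergence and truncation, $X_0(u)$ can be approximated in $L^2$, uniformly in $u$, by a variable that
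\begin{itemize}
\item is bounded,
\item depends on finitely many of the $\eta_k$, and
\item is piecewise constant in $u$, with finitely many pieces.
\end{itemize}
The corresponding measures $\nu$ and $\nu^{\rm G}$ converge as the approximation improves. So we may assume that $x_t=X_t(t/n)$, with $X$ of this special form. Then $\nu_n(x)\to\nu$ by Chebyshev's inequality.

\emph{Local filters.} The surrogate is $Q_\theta x$ with $\theta=\theta_i-\theta_0$. Since $P(|\theta|<\sqrt D)\to0$, it suffices to treat deterministic $\theta$ with $\sqrt D\le|\theta|\le D$. Let $\mu_t=\E x_t$, continued by constants outside the record, and let $\xi=x-\mu$, continued by zero. The mean has a bounded number of jumps, so $V(\mu)=O(\sqrt D)$. Lemma~\ref{le:comm} gives $\|Q_\theta\mu-\mu\|=o(\sqrt n)$.

Put $R=\lceil\sqrt{nD}\rceil$ and define vectors $Y_t$ with components
\[
Y_{t,j}=\mu_{t+j}+\sum_{|k|\le R}J_k(2\theta w_t)\,\xi_{t+j+k},\qquad0\le j<m .
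\]
The filter used here differs from row $t+j$ of $Q_\theta$ by $O(D^2/n+D/n+D/R)=o(1)$ in norm. The first term comes from Lemma~\ref{le:row}. The second comes from replacing $w_{t+j}$ by $w_t$, by Parseval's identity. The third comes from the truncation, by (\ref{eq:bessel}). The covariance operator of $\xi$ is bounded, so
\[
n^{-1}\sum_t\E\big((Q_\theta x)_{t+j}-Y_{t,j}\big)^2\to0 .
\]
We may therefore use the $Y_t$ in place of the delay vectors of the surrogate.

\emph{Gaussian limit.} Let $f$ be bounded and Lipschitz. The $Y_t$ have dependence range $O(R)$, so the average of $f(t/n,Y_t)$ has variance $O(R/n)\to0$. To find its mean, fix $u\in(0,1)$ in the interior of a piece and put $t=\lceil nu\rceil$. For large $n$, all variables entering $Y_t$ belong to that piece. For $c\in\mathbb R^m$,
\[
c\cdot(Y_t-\E Y_t)=\sum_{|k|\le R}J_k(z)\chi_{t+k},\qquad\chi_s=\sum_jc_j\big(X_{s+j}(u)-\E X_0(u)\big),
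\]
where $z=2\theta w_t$ and $|z|\to\infty$. The sequence $\chi$ is stationary and bounded, with finite dependence range. The untruncated filter is all--pass, so the variance of the sum tends to that of $\chi_0$. By finite dependence and H\"older's inequality, the cumulant of order $\kappa\ge3$ is at most
\[
C_\kappa\sum_k|J_k(z)|^\kappa\le C_\kappa|z|^{-(\kappa-2)/3}\to0
\]
in modulus. So $Y_t$ converges in law to the Gaussian vector with the mean and covariance of $(X_0(u),\dots,X_{m-1}(u))$. Bounded convergence in $u$ shows that the average of $f(t/n,Y_t)$ tends to $\int f\,d\nu^{\rm G}$. A countable family of such $f$ determines weak convergence, which completes the proof.
\end{proof}

\subsection{Measurement functions}

Suppose that we observe $s_t$, and that the null hypothesis only says that $g(s_t)$ belongs to $\mathcal N_\beta$ for some unknown $g$ in a given family $\mathcal G$. The measurement function $s=x\sqrt{|x|}$ of Ref.~\cite{ss} is covered by the family $g(s)={\rm sign}(s)|s|^a$, $1/2\le a\le1$. We apply the test to each $g(s)$, with the same $\theta_i$, and reject only if all these tests reject. Write $\nu_g$ and $\nu_g^{\rm G}$ for the limit measures of $g(s)$.

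\begin{corollary}
For any $\mathcal G$, this test has size at most $\alpha+CD^\beta n^{1/2-\beta}$.

Suppose further that $\mathcal G$ is a set of continuous functions, compact under locally uniform convergence, with $|g(s)|\le C(1+|s|)$. Let $s$ be locally stationary, and let $D$ and $M$ be as in Theorem~\ref{th:power}. If $T$ is continuous and $T(\nu_g)>T(\nu_g^{\rm G})$ for all $g\in\mathcal G$, then the test rejects with probability tending to one.
\end{corollary}

\begin{proof}
A false rejection requires a rejection for the true $g$, so the first claim follows from Theorem~\ref{th:size}.

For the second, the variables $X_0(u)^2$ are uniformly integrable. Hence for each $\gamma>0$ there is an $R$ with
\[
\limsup_n\,n^{-1}\sum_t\E\big[(1+s_t^2)1_{|s_t|>R}\big]\le\gamma .
\]
Together with the uniform continuity of $g$ on bounded intervals, this shows that each $g(s)$ is locally stationary. Choose finitely many $g_j\in\mathcal G$ such that every $g$ is within $\sqrt\gamma$ of some $g_j$ on $[-R,R]$. Then
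\[
\limsup_n\,n^{-1}\E\sup_g\|g(s)-g_{j(g)}(s)\|^2\le C\gamma ,
\]
and by orthogonality the same holds for the surrogates. The maps $g\mapsto\nu_g$ and $g\mapsto\nu_g^{\rm G}$ are continuous, by dominated convergence, and $j(g)$ may be chosen so that the limits for $g$ and $g_{j(g)}$ are as close as we wish. So the convergence in Theorem~\ref{th:power} is uniform over $\mathcal G$. By compactness, the values of $T$ also converge uniformly, and $T(\nu_g)-T(\nu_g^{\rm G})$ has a positive minimum.
\end{proof}

\section{AR(1)--Processes}

We now ask whether another method could have a smaller error. A \emph{method} is any rule that produces $M$ surrogates, each with the same conditional law given $x$. It may be nonlinear, it may fit models, and it may use $\beta$ and $H$. Returning the data itself gives zero error, so we must also say how much a method randomizes.

For $1\le\ell\le n/2$ take the windows $I_j=\{j\ell+1,\dots,(j+1)\ell\}$, $1\le j\le\lfloor n/\ell\rfloor-1$, with weights $\phi_t=|\sin(\pi(t-\frac12)/\ell)|$. For a surrogate $x^*$ and $k=0,1$ put
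\[
c_{j,k}(x)=\sum_{t\in I_j}\phi_tx_tx_{t-k},\qquad
d_k^2=\frac1n\sum_j\big(c_{j,k}(x^*)-c_{j,k}(x)\big)^2 .
\]
Thus $d_0$ and $d_1$ compare the running variances and the running lag--one covariances of data and surrogate. They are of order one for two independent white noises. For $0<\gamma\le1$, we say that a method \emph{$\gamma$--renews the scale $\ell$} if, when $x$ is standard Gaussian white noise, $P(d_k\ge\gamma)\ge\gamma$ for $k=0$ or for $k=1$.

\begin{theorem}\label{th:lower}
Let $p\ge1$, $H\ge2$ and $0<\beta\le1$.
\begin{enumerate}
\item[(a)] Every method that $\gamma$--renews the scale $\ell$ has excess size
\[
\varepsilon\ge c(\gamma)\min\{1,\ell^\beta n^{1/2-\beta}\}
\]
on $\mathcal N_\beta$, where $c(\gamma)>0$ depends only on $\gamma$.
\item[(b)] If $n\ge512\ell^2$, dispersion surrogates with $D=4\ell$ $\gamma_0$--renew the scale $\ell$, with $\gamma_0=1/1296$.
\end{enumerate}
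Hence, for fixed $\gamma\le\gamma_0$ and $n\ge512\ell^2$, the least possible excess size is of exact order $\min\{1,\ell^\beta n^{1/2-\beta}\}$, and dispersion surrogates attain this order.
\end{theorem}

For larger $\ell$ the bound in (a) is already of order one. The proof uses perturbations with random signs, as is customary in minimax testing \cite{ingster}. The main point is that a valid method must nearly preserve the likelihood ratio between any two null processes.

\begin{proof}[Proof of (a)]
\emph{Valid surrogates have nearly the law of the data.} Take a null process and the statistic $T=1_B$. A surrogate outranks the data with probability $\frac12-\frac12[P(x\in B)-P(x^*\in B)]$. So
\[
\E r=1+\tfrac M2-\tfrac M2\big[P(x\in B)-P(x^*\in B)\big].
\]
On the other hand, $\E r=M+1-\sum_{i=1}^MP(r\le i)\ge1+\frac M2-M\varepsilon$. Using both $B$ and its complement, we obtain
\begin{equation}\label{eq:tv}
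|P(x\in B)-P(x^*\in B)|\le2\varepsilon .
\end{equation}

\emph{They nearly preserve likelihood ratios.} Let $P_0$ be standard white noise. Let $P_1$ be a null process with density $e^{\tau G}$ relative to $P_0$, where $0<\tau\le1/10$ and $\E_0G^2\le3$. Apply (\ref{eq:tv}) to $B=\{G>y\}$ under both laws. Multiply the first difference, taken under $P_1$, by $e^{-\tau y}$ and subtract the second. The method is the same under both laws, so
\begin{equation}\label{eq:key}
\E_0\Big[\big(e^{\tau(G(x)-y)}-1\big)\big(1_B(x)-1_B(x^*)\big)\Big]\le2\varepsilon(1+e^{-\tau y}).
\end{equation}
The expression in brackets is never negative. We integrate over $|y|\le R+1$, with $R\ge1$. The right side gives at most $4\varepsilon(R+1)(1+e^R)$.

Suppose that $|G(x)|\le R$ and $|G(x^*)-G(x)|\ge\rho$, where $0<\rho\le1$. Consider the interval of length $\rho$ that starts at $G(x)$ and points towards $G(x^*)$. For $y$ inside it, the bracket is at least $\tau|G(x)-y|/2$. Its integral is thus at least $\tau\rho^2/4$. Adding the probability that $|G(x)|>R$, we get
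\begin{equation}\label{eq:lr}
P_0\big(|G(x^*)-G(x)|\ge\rho\big)\le\frac3{R^2}+\frac{16(R+1)(1+e^R)\,\varepsilon}{\tau\rho^2}.
\end{equation}

\emph{A family of null processes.} Put $\tau=\frac1{10}\min\{1,\ell^\beta n^{1/2-\beta}\}$. For signs $v_j=\pm1$, let $\psi_t=\tau n^{-1/2}v_j\phi_t$ on $I_j$, and $\psi_t=0$ elsewhere. Then $|\psi_t|\le1/10$ and $\sum\psi_t^2\le\tau^2$. The sine arches interpolate $\psi$ to a function of $u=t/n$ whose increments are at most
\[
\tau n^{-1/2}\min\{2,\pi n|u-u'|/\ell\}\le\pi\tau n^{-1/2}(n|u-u'|/\ell)^\beta\le\tfrac\pi{10}|u-u'|^\beta .
\]
The following two processes therefore belong to $\mathcal N_\beta$.

For $k=0$, take $x_t=(1-2\psi_t)^{-1/2}\eta_t$. Then
\[
\tau G=\sum_t\psi_t(x_t^2-1)-\sum_t\big[-\psi_t-\tfrac12\log(1-2\psi_t)\big].
\]
The second sum lies in $[0,2\tau^2]$, so $\E_0G^2\le2+4\tau^2\le3$.

For $k=1$, take $x_t=\psi_tx_{t-1}+\eta_t$. Since $\psi_1=0$,
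\[
\tau G=\sum_t\psi_tx_tx_{t-1}-\tfrac12\sum_t\psi_t^2x_{t-1}^2 ,
\]
and $\E_0G^2\le(1+\sqrt3\tau/2)^2\le3$.

\emph{Averaging over the signs.} In both cases $G(x^*)-G(x)=Z+Z'$, where $Z'$ does not depend on the signs and
\[
Z=n^{-1/2}\sum_jv_j\big(c_{j,k}(x^*)-c_{j,k}(x)\big).
\]
Choose the signs independently and uniformly. Given $(x,x^*)$, the variable $Z$ is symmetric, with second moment $d_k^2$ and fourth moment at most $3d_k^4$. The Paley--Zygmund inequality gives $|Z|\ge d_k/\sqrt2$ with probability at least $1/12$. By symmetry, $|Z+Z'|\ge d_k/\sqrt2$ with probability at least $1/24$.

Take the $k$ for which $P_0(d_k\ge\gamma)\ge\gamma$, and average (\ref{eq:lr}) over the signs, with $\rho=\gamma/\sqrt2$ and $R^2=144/\gamma$. This gives
\[
\frac\gamma{24}\le\frac\gamma{48}+\frac{32(R+1)(1+e^R)\,\varepsilon}{\tau\gamma^2},
\]
which proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
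With probability $1/4$ we have $|\theta|\ge D/2$, where $\theta=\theta_1-\theta_0$. Fix such a $\theta$ and write $Q=Q_\theta$. For $n/4\le t\le3n/4$, the number $z=2|\theta|w_t$ is at least $2\sqrt2\,\ell$. Regard $J_k(z)^2$ as a probability distribution of $k$. By (\ref{eq:bessel}), $k^2$ has mean $z^2/2\ge4\ell^2$ and second moment at most $z^4/2$. The Paley--Zygmund inequality gives $\sum_{|k|\ge\ell}J_k(z)^2\ge9/32>1/4$. Since $8D^2/n\le1/4$, Lemma~\ref{le:row} yields
\[
\sum_{|s-t|\ge\ell}Q_{ts}^2\ge1/16 .
\]

Let $\Lambda_j$ be the diagonal matrix with entries $\phi_t$ on $I_j$ and zero elsewhere. The difference $Z_j=c_{j,0}(Qx)-c_{j,0}(x)$ is a quadratic form with traceless matrix $Q^\top\Lambda_jQ-\Lambda_j$. For white noise,
\[
\E Z_j^2=2\|\Lambda_jQ-Q\Lambda_j\|_F^2\ge2\sum_{t\in I_j}\phi_t^2\sum_{s\notin I_j}Q_{ts}^2 .
\]
At least $n/(4\ell)$ windows lie in $[n/4,3n/4]$, and each has $\sum\phi_t^2\ge\ell/2$. Hence $\E d_0^2\ge1/64$.

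Gaussian polynomials of degree two satisfy $\|Z_j\|_4\le3\|Z_j\|_2$ \cite[Theorem 5.10]{janson}. Minkowski's inequality then gives $\E d_0^4\le81(\E d_0^2)^2$. By Paley--Zygmund, $d_0^2\ge1/128$ with conditional probability at least $1/324$. The unconditional probability is at least $1/1296$, which proves (b). The last assertion of the theorem follows from Theorem~\ref{th:size}.
\end{proof}

\begin{corollary}
Let $p\ge1$ and $H\ge2$. If $\beta>1/2$, dispersion surrogates with $D\to\infty$ and $D=o(n^{1-1/(2\beta)})$ have $\varepsilon\to0$ on $\mathcal N_\beta$ and are consistent in the sense of Theorem~\ref{th:power}. If $\beta\le1/2$, every method with $\varepsilon\to0$ satisfies, for white noise data,
\[
\frac1n\sum_{t=2}^n\Big[\big((x_t^*)^2-x_t^2\big)^2+\big(x_t^*x_{t-1}^*-x_tx_{t-1}\big)^2\Big]\to0\quad\text{in probability.}
\]
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{th:size} and~\ref{th:power}. The expression in the second is $d_0^2+d_1^2$ for $\ell=1$. If it did not tend to zero, the method would $\gamma$--renew the scale $1$ along a subsequence, for some fixed $\gamma$. Theorem~\ref{th:lower}(a) would then give $\varepsilon\ge c(\gamma)$ along that subsequence.
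\end{proof}

For $\beta\le1/2$, the surrogate thus reproduces the data up to a common sign on most windows of any fixed length. The exponent $1/2$ also marks the limit of asymptotic equivalence in nonparametric regression \cite{brown}.

\section{Summary}

A weak dispersive filter produces surrogates for slowly varying Gaussian ARMA processes whose size error is bounded for every statistic. The resulting test is consistent. The error $D^\beta n^{1/2-\beta}$ has the best possible order for the amount of randomization, and $\beta=1/2$ is the exact limit of ``slow variation'' for a guarantee of this kind.

Some limitations remain. We have made no simulations, and the constant in Theorem~\ref{th:size} is large when the local spectrum has sharp peaks or deep troughs. Unknown measurement functions are handled by a search over a family, which can be costly and conservative, and the optimality result does not extend to that search. As with Fourier surrogates, a rejection may be caused by non--Gaussian noise as well as by nonlinear dynamics. Finally, a jump in the coefficients makes $V(\Gamma)$ of order $\sqrt D$, so the bound does not cover sudden changes.

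\begin{thebibliography}{99}
\bibitem{theiler} J. Theiler, S. Eubank, A. Longtin, B. Galdrikian and J. D. Farmer, Physica D {\bf 58}, 77 (1992).
\bibitem{timmer} J. Timmer, Phys. Rev. E {\bf 58}, 5153 (1998).
\bibitem{ss} A. Schmitz and T. Schreiber, \emph{Surrogate data for non--stationary signals}, arXiv:chao-dyn/9904023 (1999).
\bibitem{nakamura} T. Nakamura, M. Small and Y. Hirata, Phys. Rev. E {\bf 74}, 026205 (2006).
\bibitem{guarin} D. L. Guar\'in L\'opez, A. A. Orozco Gutierrez and E. Delgado Trejos, arXiv:1008.1804 (2010).
\bibitem{faes} L. Faes, H. Zhao, K. H. Chon and G. Nollo, IEEE Trans. Biomed. Eng. {\bf 56}, 685 (2009).
\bibitem{keylock} C. J. Keylock, Phys. Rev. E {\bf 73}, 036707 (2006).
\bibitem{rios} R. A. Rios, M. Small and R. F. de Mello, Int. J. Bifurcation Chaos {\bf 25}, 1550013 (2015).
\bibitem{chan} K.-S. Chan, Fields Inst. Commun. {\bf 11}, 77 (1997).
\bibitem{kreiss} J.-P. Kreiss and E. Paparoditis, J. R. Stat. Soc. B {\bf 77}, 267 (2015).
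\bibitem{barber} R. F. Barber and L. Janson, Ann. Statist. {\bf 50}, 2514 (2022).
\bibitem{bhaduri} R. Bhaduri, A. Bhattacharyya, R. F. Barber and L. Janson, arXiv:2511.05281 (2025).
\bibitem{besag} J. Besag and P. Clifford, Biometrika {\bf 76}, 633 (1989).
\bibitem{landau} L. J. Landau, J. London Math. Soc. {\bf 61}, 197 (2000).
\bibitem{dahlhaus} R. Dahlhaus, Ann. Statist. {\bf 25}, 1 (1997).
\bibitem{moulines} E. Moulines, P. Priouret and F. Roueff, Ann. Statist. {\bf 33}, 2610 (2005).
\bibitem{iaaft} T. Schreiber and A. Schmitz, Phys. Rev. Lett. {\bf 77}, 635 (1996).
\bibitem{mallows} C. L. Mallows, J. Appl. Probab. {\bf 4}, 313 (1967).
\bibitem{drw} R. Dahlhaus, S. Richter and W. B. Wu, Bernoulli {\bf 25}, 1013 (2019).
\bibitem{ingster} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (Springer, 2003).
\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
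\bibitem{brown} L. D. Brown and C.-H. Zhang, Ann. Statist. {\bf 26}, 279 (1998).
\end{thebibliography}

\end{document}
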